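\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title{Stationary Tiling Groupoids And Self-Affine Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Omega$ be the hull of a repetitive aperiodic tiling of $\RM^d$ of finite local complexity. Suppose that its groupoid admits an expanding isomorphism onto a clopen reduction of itself. The groupoid is then described by a Bratteli diagram whose vertical and horizontal edges are stationary. For $d=1$ such a tiling comes from a substitution, by theorems of Forrest and of Durand, Host and Skau.

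\vspace{.1cm}

\noindent This paper treats all dimensions. If an exact sequence in the first cohomology of $\Omega$ splits, then $\Omega$ is homeomorphic to the hull of a self-affine tiling. This always happens when the expansion is isotropic. For every $d\ge2$, however, there is a stationary tiling whose hull is not homeomorphic to that of any self-affine or linearly repetitive tiling.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks whether a hierarchy which repeats itself in the groupoid of a tiling can always be realized by a linear inflation of space. The answer is positive up to one cohomological obstruction, and this obstruction does occur.

\subsection{Results}

All tilings are repetitive, aperiodic, and of finite local complexity (FLC). Let $\Omega$ be a hull, $\Xi$ its canonical transversal, and $R$ the \'etale equivalence relation of translation on $\Xi$. For $(x,y)\in R$ let $a(x,y)\in\RM^d$ be the vector such that $y=x-a(x,y)$. Bellissard, Julien and Savinien \cite{BJS} recover $R$ from a Bratteli diagram equipped with horizontal edges. The following definition expresses, without choosing a diagram, that all generations look alike.

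\begin{defini}\label{def-ren}
A {\em renormalization} is a homeomorphism $\varphi$ from $\Xi$ onto a clopen set $U\subset\Xi$ which induces an isomorphism of \'etale relations $R\to R|_U$ and satisfies
\[
|a(\varphi x,\varphi y)|\ge 4\,|a(x,y)|\qquad\text{for all }(x,y)\in R .
\]
A tiling is {\em stationary} if it admits a renormalization.
\end{defini}

Any factor greater than $1$ gives the same class of tilings, since $\varphi$ may be replaced by a power. A renormalization yields a diagram for $R$ whose vertices, edges, horizontal edges and commutative diagrams do not depend on the generation (Proposition~\ref{prop-diag}). Nothing is assumed about the shapes of the supertiles.

At large scale $\varphi$ is approximated by an expanding linear map $L$. Taking the mean slope of a cocycle gives an exact sequence of finite dimensional spaces
\begin{equation}\label{eq-seq}
0\longrightarrow K\longrightarrow H^1(R;\RM)\longrightarrow(\RM^d)^*\longrightarrow0 .
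\end{equation}
The map $\varphi^*$ acts on it, and acts on the quotient by composition with $L$. The renormalization is said to {\em split} if $K$ has a $\varphi^*$-invariant complement.

\begin{theo}\label{thm-A}
If $\varphi$ splits, then $\Omega$ is homeomorphic to the hull of a self-affine tiling whose expansion is a power of $L$. Splitting is automatic in each of the following cases:
\begin{enumerate}[(i)]
\item all eigenvalues of $L$ have the same modulus;
\item $L$ is diagonalizable over $\mathbb C$, and each of its eigenvalues is algebraically conjugate to an eigenvalue of $L$ of maximal modulus.
\end{enumerate}
\end{theo}

A converse is harder, because $\Omega$ could carry a self-affine structure unrelated to $\varphi$. This is excluded when $\varphi$ is {\em sharp} (Definition~\ref{def-sharp}), meaning that a long connected patch, however thin, is as rare as the supertiles it crosses. Say that a hull has {\em frequent convex patches} if there are $c>0$ and centered ellipsoids $E_k$, with inner radii tending to infinity, such that the patch seen on any translate of $E_k$ has frequency at least $c/\vol E_k$. Self-affine and linearly repetitive tilings have this property.

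\begin{theo}\label{thm-B}
For a sharp renormalization $\varphi$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ splits;
\item $\Omega$ is homeomorphic to the hull of some self-affine tiling;
\item $\Omega$ is homeomorphic to a hull with frequent convex patches.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm-C}
For each $d\ge2$ there is a tiling of $\RM^d$ by labeled unit cubes with a sharp renormalization that does not split. Its hull is not homeomorphic to the hull of any self-affine tiling, whatever the expansion, nor to that of any linearly repetitive tiling.
\end{theo}

Thus the correspondence between stationary diagrams and inflation rules holds in every dimension for isotropic expansions, and is false in general in every dimension above one.

\subsection{Background}

Forrest \cite{Fo} and Durand, Host and Skau \cite{DHS} identified the stationary properly ordered Bratteli diagrams with the substitution systems and stationary odometers. Durand, Ormes and Petite \cite{DOP} proved that a minimal $\ZM$-subshift conjugate to the system it induces on a proper clopen set is substitutive. Definition~\ref{def-ren} is modeled on their hypothesis. Horizontal edges were introduced in \cite{BJS} and studied for substitution tilings in \cite{JSav}. They play the role of the nucleus of a contracting group \cite{Ne}.

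In higher dimension, Priebe \cite{Pr}, Priebe and Solomyak \cite{PS}, and Solomyak \cite{So} characterized self-similar and self-affine tilings under hypotheses in which a linear inflation is already given. Combinatorial substitutions, and the problem of relating them to geometric ones, are discussed in \cite{Fr,FO}.

Several ideas used below come from elsewhere. The description of changes of shape by $H^1$ is due to Clark and Sadun \cite{CS} and to Julien and Sadun \cite{JSad}. Finding a self-similar shape as an eigenvector in $H^1$ is the method used for the Hat tilings in \cite{BGS}. The mean slope is the Ruelle--Sullivan map of \cite{KP}. A related rigidity theorem, for homeomorphisms between self-similar tiling spaces, is due to Kwapisz \cite{Kw}. Writing information along the boundaries of supertiles is a device from the theory of matching rules \cite{GS}.

Two limits should be stated. No converse to Theorem~\ref{thm-A} is claimed without sharpness. Also, the larger problem attached to Bratteli models, whether the orbit equivalence theorem of \cite{GMPS} extends to free actions of all amenable groups, is not settled here.

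\vspace{.3cm}

Section~\ref{sec-pre} fixes the notation and states the two results on tilings that are quoted. Section~\ref{sec-main} builds the diagram and proves Theorems~\ref{thm-A} and~\ref{thm-B}. Section~\ref{sec-ex} contains the examples.

\section{Tilings, cocycles and shapes}\label{sec-pre}

\subsection{Tilings and their groupoids}

Tiles are punctured and may carry labels. Write $x\equiv_rx'$ if the tilings $x,x'\in\Xi$ agree on $B(0,r)$. Fix $\rho\ge4$ such that, in every tiling, each point lies within $\rho/4$ of a puncture. An arrow $(x,y)\in R$ is {\em short} if $|a(x,y)|\le\rho$. A {\em chain} is a sequence of consecutive short arrows, or the corresponding sequence of punctures. Every path in $\RM^d$ is followed within distance $\rho$ by a chain.

A tiling is {\em locally derivable} from another if its pattern near each point is determined by the pattern of the other within a fixed distance of that point. Mutual local derivability is abbreviated MLD. A tiling $T$ is {\em self-affine} with expansion $M$ if $M$ is an expanding linear map and each $Mt$, $t\in T$, is subdivided into tiles of $T$ in a way that depends only on the type of $t$.

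\begin{theo}[Solomyak \cite{So}]\label{thm-sol}
Let $M$ be expanding, and let $T$ be a repetitive FLC tiling which is locally derivable from $MT$. Then $T$ is MLD to a self-affine tiling whose expansion is a power of $M$.
\end{theo}

A self-affine tiling has frequent convex patches, with $E_k=M^kB(0,1)$. Indeed, the patch on a translate of $E_k$ lies in the $k$-th substitute of one of finitely many patches, so its frequency is at least $c|\det M|^{-k}$. For a linearly repetitive tiling, balls will do. The property is preserved by linear changes of coordinates, and by MLD equivalence after halving the $E_k$.

\subsection{Cocycles and changes of shape}\label{ssec-shape}

A {\em cocycle} is a locally constant function $c$ on $R$ such that $c(x,z)=c(x,y)+c(y,z)$. A {\em coboundary} has the form $\delta g(x,y)=g(y)-g(x)$ with $g$ locally constant. The quotient, for real values, is $H^1=H^1(R;\RM)$. Let $\|c\|$ be the maximum of $|c|$ on short arrows. Then $|c|=O(\|c\|(1+|a|))$.

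Fix a smooth compactly supported $\chi\ge0$ which is positive on $B(0,\rho)$. For a cocycle $c$, put
\[
F_x(t)=\frac{\sum_p\chi(t-p)\,c(x,x-p)}{\sum_p\chi(t-p)},
\]
where $p$ runs over the punctures of $x$. For $s\ge1$ let $F^s_x(t)$ be the average of $F_x$ on $B(t,s)$. The derivative $dF^s_x(t)$ depends only on a bounded patch around $t$. Moreover $F_x^s(p)=c(x,x-p)+g_s(x-p)$, where $g_s$ is locally constant and $|g_s|=O(s)$.

Assume that $\Omega$ is uniquely ergodic. Then $dF_x^s$ converges uniformly, as $s\to\infty$, to a linear map $\bar c$, the {\em mean slope} of $c$. Furthermore
\begin{equation}\label{eq-mean}
|c(x,y)-\bar c\,a(x,y)|\le O(s)+|a(x,y)|\,\sup\|dF^s-\bar c\| .
\end{equation}
In particular $c=\bar c\,a+o(|a|)$ uniformly, and $\bar c$ depends only on the class $[c]$.

A {\em shape} is an $\RM^d$-valued cocycle $b$ with $\bar b=1$. Choose $s$ such that $\|dF^s-1\|\le1/2$. Then $G_x=F^s_x-F^s_x(0)$ is a bi-Lipschitz homeomorphism of $\RM^d$. Replace $b$ by the cohomologous cocycle $b(x,x-p)=G_x(p)$, and put
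\[
\Lambda(x)=\{b(x,y):(x,y)\in R\}.
\]
Label the point $b(x,y)$ by the patch of $y$ of a fixed radius, larger than $\rho$ and large enough to determine $b$ on the short arrows leaving $y$. By following chains one recovers $x$ and $\Lambda(x)$ from each other. So $\Lambda(x)$ is a repetitive aperiodic labeled Delone set with FLC. Let $\Omega_b$ be its hull. The map $x-t\mapsto\Lambda(x)-G_x(t)$ is a homeomorphism $\Omega\to\Omega_b$, namely the change of shape with class $[b]$. Labeled Delone sets are identified with their Voronoi tilings.

\begin{theo}[Julien--Sadun {\cite[Theorems 1.1--1.4]{JSad}}]\label{thm-js}
Let $\Omega$ be uniquely ergodic. After a linear change of coordinates, every FLC hull homeomorphic to $\Omega$ is MLD to $\Omega_b$ for some shape $b$.
\end{theo}

\section{Stationary groupoids and self-affine tilings}\label{sec-main}

\subsection{The Bratteli diagram of a renormalization}

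Fix a renormalization $\varphi:\Xi\to U$. Let $\pi x$ be the translate of $x$ in $U$ nearest to $x$, ties being broken lexicographically. By repetitivity there is $\rho_1$ such that each point of $\RM^d$ lies within $\rho_1$ of a puncture $p$ with $x-p\in U$. Put
\[
S=\varphi^{-1}\pi,\qquad d_n(x,y)=|a(S^nx,S^ny)| .
\]
Then $S\varphi$ is the identity, and
\begin{equation}\label{eq-contr}
d_{n+1}\le(d_n+2\rho_1)/4 .
\end{equation}
The finite sets $S^{-n}x$ are the {\em supertiles} of generation $n$.

\begin{lemma}\label{lem-shadow}
If $|a(w_j,\varphi w_{j-1})|\le A$ for $1\le j\le n$, then $|a(S^nw_n,w_0)|\le(A+\rho_1)/3$.
\end{lemma}
\begin{proof}
The numbers $t_j=|a(S^{n-j}w_n,w_j)|$ satisfy $t_n=0$ and $t_{j-1}\le(t_j+\rho_1+A)/4$.
\end{proof}

In particular, replacing $\pi$ by another map into $U$ of bounded displacement changes $d_n$ by an amount bounded independently of $n$.

\begin{lemma}\label{lem-local}
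For all large $r$, $x\equiv_rx'$ implies $\varphi x\equiv_{3r}\varphi x'$.
\end{lemma}
\begin{proof}
For some $C$, the patch of radius $C$ of $x$ determines the patch of radius $\rho_1+1$ of $\varphi x$, as well as $a(\varphi x,\varphi y)$ for each short arrow $(x,y)$. Let $p$ be a puncture with $|p|\le r-C-2\rho$. Following a chain from $0$ to $p$ shows that $q(p)=a(\varphi x,\varphi(x-p))$ is the same for $x$ and $x'$, and that $\varphi x$ and $\varphi x'$ agree on $B(q(p),\rho_1+1)$. Each point of $B(0,3r)$ is within $\rho_1$ of some $q(p)$, and then $|p|\le(3r+\rho_1)/4$.
\end{proof}

Fix a large $r_0$. Take as {\em vertices} the $\equiv_{r_0}$-classes, and write $B(x)$ for the class of $x$. Each $x$ has the form $\varphi(Sx)-u$ with $|u|\le\rho_1$. It defines an {\em edge} $e(x)=(B(Sx),u)$ from $B(x)$ to $B(Sx)$. An arrow with $|a(x,y)|\le\rho_1$ defines a {\em horizontal edge} $h(x,y)=(B(x),B(y),a(x,y))$. By \eqref{eq-contr} so does $(Sx,Sy)$. The quadruples
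\[
\bigl(e(x),\,e(y),\,h(x,y),\,h(Sx,Sy)\bigr)
\]
are the {\em commutative diagrams}. These finite data are repeated at each generation. This is the construction of \cite{BJS}, except that adjacency is measured with $d_n$ instead of Euclidean collars.

\begin{proposi}\label{prop-diag}
The map $x\mapsto(e(S^nx))_{n\ge0}$ is a homeomorphism from $\Xi$ onto the space of infinite paths. The incidence matrix is primitive. Two paths are $R$-equivalent if and only if, from some generation on, they are joined by horizontal edges forming commutative diagrams.
\end{proposi}
\begin{proof}
By Lemma~\ref{lem-local}, the set of $u$ such that $\pi(\varphi x-u)=\varphi x$ depends only on $B(x)$. Each map $x\mapsto\varphi x-u$ at least doubles any radius of agreement $r\ge r_0/2$. Hence an edge $(B,u)$ maps the whole of $B$ into a single vertex, and these images partition $\Xi$. The first claim follows.

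If $w\in U$, then $|a(w,\pi y)|\le2|a(w,y)|$, so that $d_1(w,y)\le d_0(w,y)/2$. Therefore $S^{-n}x$ contains all punctures in a ball around $\varphi^nx$ of radius proportional to $2^n$. For large $n$ it meets every vertex, by repetitivity. This is primitivity.

Equivalent paths are eventually joined, by \eqref{eq-contr}. Conversely, let $x,y$ be joined for $n\ge n_0$ by horizontal edges with vectors $t_n$. Put $y_n=S^nx-t_n$, so that $y_n\equiv_{r_0/2}S^ny$. Write $S^ny=\varphi(S^{n+1}y)-u_n$. The horizontal edge $h(w,w')$ determines $a(\varphi w,\varphi w')$, so the commutative diagram gives $y_n=\varphi(y_{n+1})-u_n$. The radius of agreement thus doubles from generation $n+1$ to generation $n$. Hence $y_{n_0}=S^{n_0}y$, and $(x,y)\in R$.
\end{proof}

\begin{coro}\label{cor-ue}
The hull is uniquely ergodic. There is $\eps>0$ such that each cocycle satisfies $c=\bar c\,a+O(|a|^{1-\eps})$.
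\end{coro}
\begin{proof}
By the Perron--Frobenius theorem, the average of a locally constant function over a supertile of generation $n$ converges to a constant. The convergence is uniform, at an exponential rate independent of the function. These supertiles have diameter at most $A^n$ for some $A$. Decompose a ball of radius $s$ into supertiles with $A^n$ of order $\sqrt s$. This shows that averages over balls converge uniformly, with error $O(s^{-2\eps})$ for some $0<\eps\le1/2$. Integrating over Voronoi cells gives the same estimate for $dF^s-\bar c$. Now take $s=|a|^{1/2}$ in \eqref{eq-mean}.
\end{proof}

\subsection{The action on cohomology}

Let $L$ be the mean slope of the cocycle $\varphi^*a$. Then $|Lv|\ge4|v|$ for all $v$, and $\overline{\varphi^*c}=\bar c\,L$. Let $\mu$ be the invariant probability measure on $\Xi$, and put $\Delta=|\det L|$. Counting punctures in large balls gives $\mu(U)=1/\Delta$. By unique ergodicity, $\mu(\varphi B)=\mu(B)/\Delta$ for every clopen $B$. For a vertex $B\ni x$, the set $S^{-n}B$ is the disjoint union of $\#S^{-n}x$ sets of measure $\mu(\varphi^nB)$. Consequently
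\begin{equation}\label{eq-count}
\#S^{-n}x=O(\Delta^n).
\end{equation}

Let $Z_r$ be the space of real cocycles whose value on a short arrow $(x,y)$ depends only on $a(x,y)$ and on the patch of radius $r$ of $x$. It is finite dimensional. It is defined by integer linear equations, so it is spanned by rational cocycles. Let $K\subset H^1$ be the kernel of the mean slope.

\begin{lemma}\label{lem-spec}
For large $r$, $\varphi^*$ preserves $Z_r$, and $Z_r$ maps onto $H^1$. The spectral radius of $\varphi^*$ on $K$ is strictly smaller than that of $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-local}, $\varphi^*Z_r\subset Z_{r/2}$ for large $r$. Fix such an $r$. Every cocycle is eventually mapped into $Z_r$. A cocycle whose restriction to $U$ is a coboundary is itself a coboundary, as one sees using $\pi$. So $\varphi^*$ is injective on $H^1$. It is therefore bijective on the image of $Z_r$, and this image must be all of $H^1$.

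Let $\lambda\ge4$ be the spectral radius on $H^1$. The iterates of a coboundary are bounded, so $\lambda$ is also the spectral radius on $Z_r$. If $\bar c=0$, Corollary~\ref{cor-ue} gives $\|\varphi^{*n}c\|=O(\|\varphi^{*n}a\|^{1-\eps})$. The spectral radius on $K$ is thus at most $\lambda^{1-\eps}<\lambda$. It follows that $\lambda$ is the spectral radius of $L$.
\end{proof}

This establishes \eqref{eq-seq}. An equivariant section of that sequence is the same thing as the class of a shape $b$ satisfying
\begin{equation}\label{eq-eigen}
\varphi^*b=Lb+\delta g
\end{equation}
for some locally constant $g:\Xi\to\RM^d$.

\subsection{Reconstruction of the inflation}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Let $b$ satisfy \eqref{eq-eigen}, with the representative chosen as in Section~\ref{ssec-shape}. Define $\Phi:\Omega_b\to\Omega_b$ by
\[
\Phi(\Lambda(x)-t)=\Lambda(\varphi x)+g(x)-Lt .
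\]
This is well defined. Indeed $\Lambda(y)=\Lambda(x)-b(x,y)$ for $(x,y)\in R$, and \eqref{eq-eigen} gives
\[
\Lambda(\varphi y)+g(y)=\Lambda(\varphi x)+g(x)-Lb(x,y).
\]
The same identity shows that the pattern of $\Phi\Lambda(x)$ within any fixed distance of $Lb(x,y)$ is determined by a bounded patch of $y$. The points $Lb(x,y)$ are relatively dense. Hence $\Phi\Lambda$ is locally derivable from $L\Lambda$ for every $\Lambda\in\Omega_b$.

The diagram has a periodic path, so $S^nx=x$ for some $x$ and $n\ge1$. Then $\Phi^n\Lambda(x)=\Lambda(x)-w$ for some $w\in\RM^d$. With $t=(1-L^n)^{-1}w$, the set $\Lambda=\Lambda(x)-t$ is fixed by $\Phi^n$. It is therefore locally derivable from $L^n\Lambda$. Theorem~\ref{thm-sol} and the homeomorphism $\Omega\cong\Omega_b$ give the first assertion.

In case (i), Lemma~\ref{lem-spec} shows that $K$ and the quotient have no eigenvalue in common, so the sequence splits.

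In case (ii), let $\lambda'$ be an eigenvalue of $L$ of maximal modulus. It occurs neither on $K$ nor on coboundaries. So it is a simple root of the minimal polynomial of $\varphi^*$ on $Z_r$. This polynomial is rational, hence every conjugate of $\lambda'$ is a simple root too. For each eigenvalue of $L$, the generalized eigenspace in $H^1\otimes\mathbb C$ is then a true eigenspace. Choose complements to $K\otimes\mathbb C$ in these eigenspaces, compatibly with complex conjugation. They give the splitting.
\end{proof}

\subsection{Rigidity}

\begin{defini}\label{def-sharp}
A renormalization is {\em sharp} if there is $C$ with the following property. Let $x\in\Xi$, let $D$ be a chain of punctures of $x$ from $0$ to $p$, and let $d_n(x,x-p)>C$. Then the set of $x'\in\Xi$ agreeing with $x$ on the $C$-neighborhood of $D$ has measure at most $C\Delta^{-n}$.
\end{defini}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
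Only (iii)$\Rightarrow$(i) remains. By Theorem~\ref{thm-js}, some $\Omega_b$ has frequent convex patches. So there are $c>0$ and ellipsoids $E_k=M_kB(0,1)$, with inner radii tending to infinity, such that for every $x$
\[
\mu\{x':\Lambda(x')\text{ agrees with }\Lambda(x)\text{ on }E_k\}\ge c/\vol E_k .
\]
Let $n=n(k)$ be the least integer with $C\Delta^{-n}<c/\vol E_k$. Then $n\to\infty$, and $\Delta^n$ is comparable to $\vol E_k$. Below, $k$ is large and all bounds are independent of $k$. The plan is to show that the supertiles of generation $n$ have roughly the shape of $E_k$.

First,
\begin{equation}\label{eq-in}
b(x,y)\in\tfrac12E_k\quad\Longrightarrow\quad d_n(x,y)\le C .
\end{equation}
To see this, follow the image under $G_x^{-1}$ of the segment $[0,b(x,y)]$ by a chain $D$. Since the inner radius of $E_k$ is large, agreement of $\Lambda(x')$ with $\Lambda(x)$ on $E_k$ forces agreement of $x'$ with $x$ on the $C$-neighborhood of $D$. Sharpness and the choice of $n$ give \eqref{eq-in}.

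Next let $(x,y)$ be short. Starting from this arrow, repeat the following operation $n$ times: replace each short arrow $(w,w')$ by a chain from $\varphi w$ to $\varphi w'$ staying within a fixed distance of $\varphi w$. The result is a chain from $\varphi^nx$ to $\varphi^ny$. By Lemma~\ref{lem-shadow}, its points are at bounded $d_n$-distance from $\varphi^nx$.

Put $J=|M_k^{-1}b(\varphi^nx,\varphi^ny)|$. For the distance $|M_k^{-1}b(\cdot,\cdot)|$ the steps of this chain are at most $1$. So it contains at least $J/3-1$ points $w$ at mutual distances greater than $1$. The corresponding sets $\{w':b(w,w')\in\frac12E_k\}$ are disjoint, and each has at least $c'\vol E_k$ elements for a fixed $c'>0$. By \eqref{eq-in} they all lie at bounded $d_n$-distance from $\varphi^nx$. By \eqref{eq-count} their union has $O(\Delta^n)=O(\vol E_k)$ elements. Hence $J$ is bounded.

The cocycles $M_k^{-1}\varphi^{*n}b$ are therefore bounded in a fixed space $Z_r\otimes\RM^d$. Their mean slopes $M_k^{-1}L^n$ are bounded, and have determinants bounded away from $0$. So these matrices have bounded inverses, and $L^{-n}\varphi^{*n}b$ is bounded along $n=n(k)$.

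Consider the operator $Q=L^{-1}\varphi^*$ on $H^1\otimes\RM^d$. Let $b_1$ be the component of $[b]$ in the generalized eigenspace of $Q$ for the eigenvalue $1$. The mean slope intertwines $Q$ with conjugation by $L^{-1}$, which fixes the identity matrix. Thus $\bar b_1=1$. The vector $Q^nb_1$ is polynomial in $n$ and bounded along a sequence tending to infinity, so it is constant. Then $Qb_1=b_1$, which is \eqref{eq-eigen}.
\end{proof}

\section{Examples: stationary tilings which are not self-affine}\label{sec-ex}

The examples expand one direction by $2$ and the others by $4$. At each generation the rows are displaced by an amount proportional to their height. As for the Takagi function, these displacements add up, and reach the order $n2^n$ at generation $n$.

\subsection{Construction}

Let $\sigma$ be the substitution
\[
+\mapsto{+}{-}{+}{+},\qquad -\mapsto{-}{+}{-}{-}
\]
on the letters $\pm1$, with subshift $(X_\sigma,\tau)$. The word $\sigma^n(+)$ has length $4^n$ and sum $2^n$, so $\sigma$ is aperiodic. By Moss\'e's recognizability theorem \cite{Mo}, each $x\in X_\sigma$ is uniquely of the form $\tau^i\sigma x'$ with $0\le i<4$. Iterating gives a continuous map $z^1:X_\sigma\to\ZM_4$ to the $4$-adic integers, with $z^1(\tau x)=z^1(x)+1$ and $z^1(\sigma x)=4z^1(x)$.

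Let $Y=X_\sigma\times\ZM_4^{d-2}\times\ZM_2$, with points $p=(x,z^2,\dots,z^{d-1},y)$. The $j$-th {\em digit} $p_j$ is the list of the $j$-th digits of $z^1,\dots,z^{d-1}$ in base $4$ and of $y$ in base $2$. Let $v_s(p)$ be the $4$-adic valuation of $z^s$, and write $v=v_1$.

The group $\ZM^d$ acts on $Y$, and the action is written additively. For $1<s<d$, the generator $e_s$ adds $1$ to $z^s$. The generator $e_d$ adds $1$ to $y$. The generator $e_1$ replaces $x$ by $\tau x$ and adds
\begin{equation}\label{eq-jump}
x_0\,(2^{v}-1)
\end{equation}
to $y$, where $v$ is taken at the point of arrival and $2^\infty=0$. This action is continuous, free and minimal.

The map $\varphi_0(p)=(\sigma x,4z^2,\dots,4z^{d-1},2y)$ is a homeomorphism onto $\{p_0=0\}$. Since $\sigma(x_0)$ ends with $x_0$,
\[
\varphi_0(p+e_1)=\varphi_0p+4e_1-x_0e_d .
\]
The other generators are multiplied by $4$, or by $2$ in the case of $e_d$. If $p$ and $p+u$ both have zeroth digit $0$, then $u_1,\dots,u_{d-1}$ are multiples of $4$, and they fix the parity of $u_d$. Hence $\varphi_0$ is an isomorphism of the orbit relation onto its reduction.

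Let $\theta$ be the cocycle with $\theta(p,p+e_1)=x_0$ which vanishes on the other generators. Then $\varphi_0^*\theta=2\theta$ and $\varphi_0^*a_d=2a_d-\theta$. Therefore
\begin{equation}\label{eq-jordan}
\varphi_0^{*n}a_s=4^na_s\quad(s<d),\qquad\varphi_0^{*n}a_d=2^na_d-n2^{n-1}\theta .
\end{equation}
As $|\theta|\le|a_1|$, the map $\varphi_0^n$ multiplies $\ell^1$-lengths by at least $2^n$. Let $S_0$ desubstitute $x$ and delete the zeroth digit. Then $\varphi_0S_0p$ is a bounded translate of $p$. Thus the quantities $d_n^0(p,q)=|a(S_0^np,S_0^nq)|_1$ satisfy
\begin{equation}\label{eq-contr0}
d^0_{n+1}\le d^0_n/2+O(1).
\end{equation}

It remains to code $Y$ by a subshift. Call $p$ {\em regular} if none of $z^1,\dots,z^{d-1},y$ is an ordinary integer. Regular points are dense. They are preserved by the action, by $\varphi_0$ and by $S_0$, and they have full measure for every invariant probability measure. For regular $p$ put
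\[
m(p)=\min\{j>v(p):y_j\ne y_{v(p)}\}.
\]
The {\em tag} of an integer $k$ at $p$ consists of $k$ modulo $30$ and of the digits $p_j$ with $k-30<j\le k$, $j\ge0$. The {\em label} of $p$ consists of $x_0$, $p_0$, and the tags of $v_1(p),\dots,v_{d-1}(p)$ and $m(p)$. There are finitely many labels. Let $X$ be the closure of the set of configurations $(\mathrm{label}(p+u))_{u\in\ZM^d}$ with $p$ regular.

\subsection{Sharpness}

\begin{lemma}\label{lem-decode}
There is $C_0$ with the following property. Let $p,p'$ be regular, and let $D\ni0$ be a finite connected subset of the grid $\ZM^d$. Assume that $p+u$ and $p'+u$ have the same label for all $u\in D^+=D\cup(D+e_1)$. If the digits of $p$ and $p'$ first differ at the place $n$, then $d_n^0(p,p+u)\le C_0$ for all $u\in D$.
\end{lemma}

\begin{proof}
A quantity at a site $u$ is evaluated at $p+u$, and a primed quantity at $p'+u$. A {\em column} is a hyperplane $u_1=\mathrm{const}$ which meets $D^+$.

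\smallskip
{\em Step 1: the first $d-1$ directions.} The differences $z'^s-z^s$ are constant, and $y'-y$ is constant on each column. The letters agree in all columns. So by \eqref{eq-jump}, $y'-y$ changes by $\pm(2^{v'}-2^v)$ on entering a column. This is zero unless both $v$ and $v'$ are at least the valuation of $z'^1-z^1$. Hence the digits first differ at the same place $n$ at every site of $D^+$.

Fix $s<d$. If $z'^s-z^s$ has valuation $n$, then no site of $D^+$ has $v_s=n+1$, since $v'_s$ would equal $n$ there. Otherwise no site has $v_s=n$, since both tags would display the $n$-th digit. In either case $u_s$ takes fewer than $8\cdot4^n$ values on $D^+$.

Consequently at most $8$ columns have $v\ge n$, and $y'-y$ takes at most $9$ values. At most one column has $v\ge n+2$, and likewise for $v'$. Among the eleven pairs $\{n+2,n+3\},\dots,\{n+22,n+23\}$, choose a pair $\{\ell,\ell+1\}$ containing no value of $v$ and no $2$-adic valuation of $y'-y$.

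\smallskip
{\em Step 2: a height function.} Define an integer function $H$ on the union of the columns, with $H\equiv y$ modulo $2^{\ell+2}$, as follows. It increases by $1$ along $e_d$, and is constant along $e_s$ for $1<s<d$. Along $e_1$ it changes by $x_0(2^v-1)$ if $v<\ell$ at the arrival, and by $-x_0$ if $v>\ell+1$.

Let $t$ be an integer of $2$-adic valuation $k\in\{\ell,\ell+1\}$ with $\min_DH<t\le\max_DH$. Some edge of $D$ has $H<t$ at one end and $H\ge t$ at the other. This gives a site of $D^+$ where
\begin{equation}\label{eq-site}
v<\ell\quad\text{and}\quad t-2^v\le H<t+2^v .
\end{equation}
Indeed, take the forward end $u$ of that edge if $v<\ell$ there. Otherwise $H(u)\in\{t-1,t\}$, and one takes $u+e_1$, where $v=0$ and $H$ is unchanged. At a site satisfying \eqref{eq-site}, the digits $y_v,\dots,y_{k-1}$ are equal and $y_k$ differs from them. Thus $m=k$.

Suppose that $v'=v$ at this site. If $v\ge n$, the tag of $v$ displays the $n$-th digit, which is impossible. So $v<n$. Let $i\ge n$ be the valuation of $y'-y$; by the choice of $\ell$, $i\ne k$. If $i>k$, then $m'=m$, and the tag of $m$ displays the $n$-th digit. If $i<k$, then $m'=i$, which differs from $k$ modulo $30$. Both cases are impossible.

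Therefore $v'\ne v$. These numbers are then at least $n$, and they are congruent modulo $30$. Since $v<n+30$, it follows that $v'\ge n+30$. So all sites obtained in this way lie in a single column.

\smallskip
{\em Step 3: the last direction.} Suppose that $H$ varies by at least $2^{\ell+3}$ on $D$. Apply Step 2 to three consecutive multiples of $2^\ell$ with valuations $\ell,\ell+1,\ell$. This gives three sites in one column, with increasing coordinate $u_d$, at which $m$ equals $\ell,\ell+1,\ell$. Their coordinates $u_d$ differ by less than $2^{\ell+2}\le2^{v'}$. But in this column $m'$ depends only on the digits of $y'$ from the place $v'$ on. So $m'$ changes at most once along the three sites, a contradiction. Hence $H$ varies by $O(2^n)$ on $D$.

Finally, cut just before each column with $v\ge n$. This leaves at most $9$ slabs. Within a slab $y-H$ is constant. So two sites of a slab are at bounded $d^0_n$-distance whenever their values of $H$ differ by $O(2^n)$ and their first $d-1$ coordinates differ by $O(4^n)$. An edge from one slab to the next changes $H$ by $O(2^n)$, and has bounded $d_n^0$-length by \eqref{eq-contr0}. A bounded number of such moves leads from $0$ to any site of $D$.
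\end{proof}

By Step 1, labels on a long row determine any prescribed number of digits. So there is a factor map $X\to Y$. Labels are continuous at regular points, hence this map is one-to-one above them. Since the points above regular points are dense in $X$, the subshift $X$ is minimal. It is free because $Y$ is. It is the transversal of a tiling by labeled unit cubes.

\begin{lemma}
The map $\varphi_0$ lifts to $X$. If $2^N\ge4\sqrt d$, then $\varphi=\varphi_0^N$ is a sharp renormalization, and $L=\operatorname{diag}(4,\dots,4,2)^N$.
\end{lemma}
\begin{proof}
Passing from $p$ to $\varphi_0p$ shifts the digits and adds $1$ to each $v_s$ and to $m$. So the label of $p$ is determined by that of $\varphi_0p$ and by a locally constant function on $Y$.

In the other direction, $v_s(p)$ is $0$ or $v_s(S_0p)+1$. If $v(p)>0$, then $m(p)=m(S_0p)+1$. If $v(p)=0$, then $m(p)=1$ when $y_1\ne y_0$, and $m(p)=m(q)+1$ otherwise. Here $q=S_0p$ if $v(S_0p)=0$, and $q=S_0p+e_1$ if not. So the label of $p$ is determined by those of $S_0p$ and $S_0p+e_1$, together with a locally constant function on $Y$.

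Thus $\varphi_0$ and its inverse are uniformly continuous on regular points for the topology of $X$. They extend to an isomorphism onto the reduction to $\{p_0=0\}$. The expansion and the value of $L$ follow from \eqref{eq-jordan}, since $\bar\theta=0$.

By Lemma~\ref{lem-shadow}, $d_n$ is bounded if and only if $d^0_{Nn}$ is, uniformly in $n$. Consider a chain as in Definition~\ref{def-sharp}, with $C$ large. Its $C$-neighborhood contains $D^+$ for a connected set $D$ containing the chain. The pattern on $D^+$ is that of some regular $p$. By Lemma~\ref{lem-decode} and \eqref{eq-contr0}, every regular $p'$ with this pattern has the same first $Nn$ digits as $p$. These digits are uniformly distributed. So the pattern has measure at most $(2\cdot4^{d-1})^{-Nn}=\Delta^{-n}$.
\end{proof}

\subsection{The obstruction}

Equation \eqref{eq-jordan} exhibits a Jordan block. This is not yet enough, because the labels could create new cohomology classes which split the sequence. The last step rules this out.

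\begin{proof}[Proof of Theorem~\ref{thm-C}]
By Theorem~\ref{thm-B} it suffices to show that $\varphi$ does not split. Suppose that a shape $b$ satisfies \eqref{eq-eigen}, and let $\beta$ be its last coordinate. Let $n\to\infty$ through multiples of $N$. Then $\|\varphi_0^{*n}\beta\|=O(2^n)$. Moreover $\beta(p,p+te_d)=t+o(t)$ uniformly, and
\[
\varphi_0^n(p+e_1)=\varphi_0^np+4^ne_1-n2^{n-1}x_0e_d .
\]
Hence, for $q=\varphi_0^np$,
\[
\beta(q,q+4^ne_1)=n2^{n-1}x_0+o(n2^n).
\]
Moving $q$ by less than $2^n$ along $e_d$ changes the left side by $O(2^n)$. So the estimate holds for every regular value of the coordinate $y$ of $q$.

Fix regular values of all coordinates of $p$ except $y$, with $x_0=+1$. The coordinates $z^2,\dots,z^{d-1}$ are omitted from the notation. Put $f(q)=\beta(q,q+e_1)$ and $w^i=\tau^i\sigma^nx$. Subtract the estimates for $x$ and $-x$, and integrate over $y$ with the Haar measure, which is translation invariant. This gives
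\begin{equation}\label{eq-big}
\int\sum_{0\le i<4^n}\bigl(f(w^i,y)-f(-w^i,y)\bigr)\,dy=n2^n+o(n2^n).
\end{equation}
It will be shown that the sum is $O(2^n)$, uniformly in the regular value $y$.

The base $4$ digits $i_0,\dots,i_{n-1}$ of $i$ are the first digits of $z^1(\pm w^i)$. The central letter of $w^i$ is $\prod_{k<n}\epsilon(i_k)$, where $(\epsilon(0),\dots,\epsilon(3))=(1,-1,1,1)$. The function $f$ depends on the labels in a box of some radius $r$. Let $j$ be the largest value of $v$ in this box. Only $O(1)$ indices $i$ have $j\ge n$. For each $j<n$, the index $i$ is within $r$ of a multiple of $4^j$, which leaves at most $4(2r+1)$ possibilities for $i_0,\dots,i_j$.

Fix one such possibility. Then the values of $v$ in the box are fixed, and so are the letters in the box, up to a common sign. For each choice of this sign, the coordinates $y$ in the box are fixed, and therefore so are the values of $m$. The labels then involve at most $N'$ of the digits $i_{j+1},\dots,i_{n-1}$, where $N'$ depends only on $r$ and $d$. So the summand in \eqref{eq-big} is $\prod_k\epsilon(i_k)$ times a bounded function of at most $2N'$ of these digits.

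Summing over any other digit contributes the factor $\sum_{k=0}^3\epsilon(k)=2$. The sum over $i_{j+1},\dots,i_{n-1}$ is thus $O(2^{n-j})$. Summing over $j$ gives $O(2^n)$, which contradicts \eqref{eq-big}.
\end{proof}

\end{document}
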